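\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\CPbar}{\overline{\bC P}^2}
\newcommand{\bdy}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{A short classification of closed almost toric four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leung and Symington classified closed almost toric four-manifolds up to
diffeomorphism. We give a short proof of their theorem, and show that its
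Klein bottle case needs one more family of monodromies.

The main step is the identity $\chi(M)+\sigma(M)=4\chi(B)$ between the total
space and the base. Together with $b^+(M)\ge1$, it takes the place of the
geometric study of singular affine surfaces.
\end{abstract}

\section{Introduction}

An almost toric four-manifold is a symplectic manifold fibered by Lagrangian
tori that may degenerate in two ways: by collapsing, as in a toric manifold,
or by acquiring a node, as in a Lefschetz fibration. Symington~\cite{Sym}
introduced these manifolds, building on work of Zung~\cite{Zung}. They are now
a standard tool in symplectic topology and mirror symmetry (cf.~\cite{Evans}).
Leung and Symington~\cite{LS} showed that few closed manifolds carry such a
structure. The purpose of this paper is to give a short proof of their
classification (Theorem~\ref{main.thm}), which is displayed in
Table~\ref{main.table}.

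\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|l|}
\hline
Base & Nodes & Vertices & Total space\\ \hline\hline
disk & $n\ge0$ & $k\ge\max(0,3-n)$ & $\bC P^2\,\#\,(n+k-3)\CPbar$,\\
 & & & or $S^2\times S^2$ if $n+k=4$\\ \hline
cylinder or & $n\ge0$ & $0$ & $(S^2\times T^2)\,\#\,n\CPbar$\\
M\"obius band & & & or $(S^2\tilde\times T^2)\,\#\,n\CPbar$\\ \hline
$S^2$ & $24$ & $0$ & K3 surface\\ \hline
$\bR P^2$ & $12$ & $0$ & Enriques surface\\ \hline
torus & $0$ & $0$ & $T^2$ bundle, $\{I,\mat1\lambda01\}$\\ \hline
Klein bottle & $0$ & $0$ & $T^2$ bundle, $\{\mat1\delta0{-1},\mat1\lambda01\}$\\ \hline
\end{tabular}
\caption{The classification. The matrices give the monodromy, with
$\lambda\in\bZ$ and $\delta\in\{0,1\}$.}
\label{main.table}
\end{table}

Much of the proof in~\cite{LS} is spent on the base. It uses metrics adapted
to the affine structure, turning angle estimates on fundamental domains, a
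further estimate for the cylinder, and Matsumoto's classification of Lefschetz
fibrations over surfaces of positive genus. The total spaces are then found
with the help of Zung's classification of singular Lagrangian fibrations and
Geiges' list of symplectic torus bundles. We need none of these. We compute
$b^+(M)$ from the base, and the inequality $b^+(M)\ge1$ then gives the
restrictions on both the base and the monodromy.

There is another known approach when the base has boundary. The preimage of the
boundary is dual to $c_1$ \cite[Proposition 8.2]{Sym}, so $M$ is rational or
ruled by the theorem of Liu~\cite{Liu} and Ohta--Ono~\cite{OO}
(cf.~\cite[Section 1.1]{LMN}). That approach rests on Seiberg--Witten theory
and leaves the base to be determined. We use neither gauge theory nor
pseudoholomorphic curves.

\medskip
{\sc Sources:} The two computations behind our identity have precedents. One
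is Symington's description of $c_1$. The other counts nodes. For a closed base
that count is in~\cite{LS} and follows from the Gauss--Bonnet theorem of
Kontsevich and Soibelman~\cite{KS} (see also Smith~\cite{Smith}). Deriving
such counts from the modular discriminant is classical for elliptic surfaces,
and was done for lattice polygons in~\cite{PRV}. Over the disk we keep the
strategy of~\cite{LS}, which is to move branch cuts until a toric model
appears, and shorten its execution. The recognition of the Enriques surface
through two log transforms is also from~\cite{LS}. The curves in
Lemma~\ref{band.lem}, which make that argument apply to every fibration over
$\bR P^2$, are related to the charts of~\cite{KMMW}.

\section{Background and results}

Throughout, $(M,\omega)$ is a closed connected symplectic four-manifold,
oriented by $\omega^2$.

\begin{defn}
An {\it almost toric fibration} is a surjection $\pi:M\to B$ onto a surface
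with corners, with connected fibers and Lagrangian regular fibers, that near
each critical point takes one of the forms
\[
(x_1,\ x_2^2+y_2^2),\qquad (x_1^2+y_1^2,\ x_2^2+y_2^2),\qquad
(x_1y_1+x_2y_2,\ x_1y_2-x_2y_1)
\]
in Darboux coordinates on $M$ and suitable coordinates on $B$.
\end{defn}

The three kinds of critical values are the points of the {\it edges} of
$\bdy B$, the {\it vertices}, and the interior {\it nodes}. As in~\cite{LS},
the fiber over a node is taken to contain one critical point. (A fiber with
several can be split by a small perturbation~\cite{Sym}, and counts as several
nodes.) If there are $n$ nodes and $k$ vertices then $\chi(M)=n+k$, since all
other fibers are tori or circles.

We write $F$ for a regular fiber. When $B$ is a torus or a Klein bottle,
monodromy matrices act on $H^1(F;\bZ)$. They refer to generators $a,b$ of
$\pi_1(B)$ with $aba^{-1}=b$ or $aba^{-1}=b^{-1}$ respectively.

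\begin{thm}\label{main.thm}
The total space of an almost toric fibration $\pi:M\to B$ is diffeomorphic to
one of the following:
\begin{enumerate}
\item[(i)] $S^2\times S^2$;
\item[(ii)] $S^2\times T^2$;
\item[(iii)] $\bC P^2\,\#\,m\CPbar$ or $(S^2\tilde\times T^2)\,\#\,m\CPbar$,
with $m\ge0$;
\item[(iv)] the K3 surface;
\item[(v)] the Enriques surface;
\item[(vi)] a torus bundle over the torus with monodromy
$\{I,\mat1\lambda01\}$, $\lambda\in\bZ$;
\item[(vii)] a torus bundle over the Klein bottle with monodromy
$\{\mat1\delta0{-1},\mat1\lambda01\}$, $\lambda\in\bZ$, $\delta\in\{0,1\}$.
\end{enumerate}
More precisely, the base, the numbers of nodes and vertices, and the total
space form a row of Table~\ref{main.table}. Every entry of the table occurs.
\end{thm}

\begin{rmk}
This is Theorem 2.6 of the arXiv version of~\cite{LS}, except that only
$\delta=0$ is listed there. Affine Klein bottles with $\delta=1$ appear in the
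classifications of Sepe~\cite{Sepe} and Kozlov~\cite{Kozlov}.
Proposition~\ref{klein.prop} shows that one of them gives a new total space,
so the theorem is false if $\delta=1$ is omitted.
\end{rmk}

Sections~\ref{base.sec} and~\ref{examples.sec} collect standard local facts
and examples. The classification is proved in Section~\ref{class.sec}.

\section{From the base to the total space}\label{base.sec}

\subsection{The period lattice}

Let $B_0$ be the complement of the nodes. Action-angle coordinates~\cite{Dui}
give a bundle of lattices $\Lambda\subset T^*B_0$, spanned locally by the
differentials of the actions. The fiber over a regular value $p$ is a torsor
for $T_p^*B/\Lambda_p$, so its first homology is $\Lambda_p$. Given a local
orientation of $B$, let $v\times v'$ be the determinant on $\Lambda$ that
equals $1$ on positive bases.

\medskip
{\it The boundary.} Near a point of $\bdy B$ the fibration is a toric moment
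map~\cite{DM}. So along an edge there is a primitive inward conormal
$u=dy\in\Lambda$, the {\it collapsing class}, where $y$ is an action that
vanishes on the edge. The function $y\circ\pi$ generates a circle action that
fixes the surface over the edge and rotates its normal planes with weight one.

Over a boundary circle $C$ without vertices lies a symplectic torus $D_C$.
Complete $y$ to local actions $(x,y)$. After one circuit of $C$ in the
direction of increasing $x$, the function $x$ has grown by the area of the
reduced space at level $y$. By the Duistermaat--Heckman formula~\cite{DH} this
area is $\omega(D_C)-yD_C^2$. The monodromy along $C$ is therefore
\begin{equation}\label{collar.eq}
dx\mapsto dx-D_C^2\,dy,\qquad dy\mapsto dy .
\end{equation}

{\it The nodes.} With $z_1=x_1-ix_2$ and $z_2=y_1+iy_2$, the third normal form
reads $w=z_1z_2$, and $\omega=\Re(dz_1\wedge dz_2)$. Thus the critical point
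is a positive Lefschetz singularity. After conjugating $z_1$ and $z_2$ if
necessary, $w$ induces any prescribed local orientation of $B$. By
\cite[Proposition 3.1]{VuNgoc}, near the node $\Lambda$ has a basis
\begin{equation}\label{node.eq}
e=\Re(2\pi i\,dw),\qquad f=\Re\bigl((\log w+g)\,dw\bigr),
\end{equation}
where $g$ is a complex function that is smooth across $w=0$. The
{\it vanishing class} $\pm e$ is the class of the vanishing cycle. It extends
over the node as a nowhere zero form. Since $f\times e=1$, the
counterclockwise monodromy around the node is
\begin{equation}\label{twist.eq}
v\mapsto v+(v\times e)\,e .
\end{equation}

\subsection{Cuts}

If $\bdy B\ne\emptyset$, a {\it system of cuts} is a set of disjoint embedded
arcs, one from each node to the boundary.

\begin{lemma}\label{unique.lem}
Let $M\to B$ and $M'\to B'$ be almost toric fibrations with nonempty boundary
and no vertices. Suppose that a diffeomorphism $B\to B'$ matches two systems
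of cuts. Suppose that off the cuts it is covered by an isomorphism of local
systems $\Lambda\to\Lambda'$ that preserves $\times$ and, up to sign, the
vanishing and collapsing classes. Then $M$ and $M'$ are diffeomorphic.
\end{lemma}

\begin{proof}
Remove the preimages of thin collars $\{y<\epsilon\}$, leaving $X\subset M$
and $X'\subset M'$. Each is built from a torus bundle over a surface with
boundary by attaching one Lefschetz handle per cut. Such a bundle is
determined by its monodromy, and such a handle by its vanishing cycle
\cite[Section 8.2]{GS}. So there is a diffeomorphism $X\to X'$ that preserves
the fibers in the boundary and induces the given isomorphism on their
homology.

The diffeomorphism group of $T^2$ deformation retracts to the affine
group~\cite{EE}, so we may take the map to be affine on the fibers in
$\bdy X$. It then intertwines the circle actions defined by the collapsing
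classes, up to inversion. The pieces we removed are the disk bundles
associated with these actions, so the map extends over them.
\end{proof}

\section{Surgeries and examples}\label{examples.sec}

\subsection{Two local surgeries}

We use two standard constructions (\cite{Zung}, \cite{Sym}; see also
\cite[Sections 8.2 and 9.1]{Evans}). Each takes place near one point of
$\bdy B$ and creates one node with a short cut. Neither changes the local
system or the collapsing classes off that cut.
\begin{itemize}
\item A {\it nodal trade} removes a vertex and does not change $M$. If the
edges at the vertex have collapsing classes $u$ and $u'$, the new vanishing
class is $\pm(u'-u)$.
\item An {\it almost toric blow-up} on an edge with collapsing class $u$
replaces $M$ by $M\,\#\,\CPbar$. The new vanishing class is $\pm u$.
\end{itemize}

\subsection{Closed manifolds}

The following examples realize Table~\ref{main.table}. Versions of them appear
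in \cite{LS}, \cite{LMN} and~\cite{Kozlov}.

\begin{example}\label{disk.ex}
Let $u_1,\dots,u_n=u_0$ be primitive vectors in $\bZ^2$ that turn once
counterclockwise about the origin. Suppose that for each $i$ either
$u_{i-1}\times u_i=1$ or $u_{i-1}=u_i$. The distinct vectors, say $m\ge3$ of
them, are the inward normals of a Delzant polygon. Its toric surface is
$\bC P^2\,\#\,(m-3)\CPbar$, or possibly $S^2\times S^2$ if $m=4$
\cite[Section 2.5]{Fulton}. Trade every vertex, and blow up once on the
corresponding edge for each repeated vector. This gives a fibration over the
disk with $n$ nodes and no vertices. Its total space is
$\bC P^2\,\#\,(n-3)\CPbar$, or possibly $S^2\times S^2$ if $n=4$.

Trading just $n$ of the vertices of a Delzant polygon with $n+k$ vertices
realizes the first row of the table.
\end{example}

\begin{example}\label{strip.ex}
Fiber $\bR\times S^1\times S^2$ over the strip $\bR\times[-1,1]$, with actions
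$(x,y)$ and angles $(\alpha,\beta)$. For $\delta\in\bZ$ and $\ell>|\delta|$,
divide by the symplectomorphism
\[
(x,y,\alpha,\beta)\mapsto
\bigl(x+\delta y+\ell,\ \pm y,\ \alpha,\ \pm(\beta-\delta\alpha)\bigr).
\]
The quotient fibers over the cylinder or the M\"obius band, according to the
sign, with monodromy $dx\mapsto dx+\delta\,dy$, $dy\mapsto\pm dy$. Deforming
$\delta y+\ell$ to $\ell$ shows that it is an $S^2$ bundle over the
$(x,\alpha)$-torus. The bundle is trivial exactly when $\delta$ is even.
Blow-ups add any number of nodes, all with vanishing class $\pm dy$.
\end{example}

\begin{example}\label{sphere.ex}
Take $n=12$ in Example~\ref{disk.ex}. Equation~\eqref{twelve.eq} below gives
$D_C^2=0$. So by~\eqref{collar.eq} there are action-angle coordinates
$(x\bmod\ell,y,\alpha,\beta)$ near the whole level $y=\epsilon$. Remove
$\{y<\epsilon\}$. Gluing two copies of what remains by
$(x,y,\alpha,\beta)\mapsto(x,2\epsilon-y,\alpha,-\beta)$ gives a fibration
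over $S^2$. Gluing one copy to itself by the same map followed by
$x\mapsto x+\ell/2$ gives a fibration over $\bR P^2$.
\end{example}

\begin{example}\label{bundle.ex}
On the $(s,y)$-plane put $x=s+(\lambda y^2-\delta y)/2$. In the coordinates
$(x,y)$, the maps $(s+1,y)$, $(s+1,-y)$ and $(s,y+1)$ are affine, with linear
parts $I$, $\mat1\delta0{-1}$ and $\mat1\lambda01$. So the lattice $\Lambda$
spanned by $dx$ and $dy$ descends to the torus and to the Klein bottle. The
bundles $T^*B/\Lambda$ have the monodromies in (vi) and (vii).

To vary the Euler class, cut out the part over a small disk. Reglue it by
translation along the closed section $d(\theta L)$ of $T^*B/\Lambda$, where
$\theta\in\bR/\bZ$ is the angle about the disk and $L$ is an integral
combination of $x$ and $y$. This changes the Euler class by $dL$, so every
bundle with the given monodromy arises.
\end{example}

\section{Classification}\label{class.sec}

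By nodal trades we may, and in Sections~\ref{bases.sec}--\ref{rp2.sec} do,
assume that there are no vertices. We give $B$ a Riemannian metric for which
the coordinate $w$ at each node is conformal. The facts we use about modular
forms are in \cite[Chapter VII]{Serre}.

\subsection{Possible bases}\label{bases.sec}

\begin{prop}\label{identity.prop}
We have
\begin{equation}\label{twelve.eq}
n+\sum_C D_C^2=12\chi(B),
\end{equation}
where $C$ runs over the boundary circles. Moreover
$\chi(M)+\sigma(M)=4\chi(B)$, that is,
\begin{equation}\label{bplus.eq}
b^+(M)=b_1(M)-1+2\chi(B).
\end{equation}
\end{prop}

\begin{proof}
The numbers $n$, $\sum D_C^2$, $\chi(B)$, $\chi(M)$ and $\sigma(M)$ all double
on passing to a double cover of $B$. So we may assume that $B$ is oriented.

Regard $T^*B$ as a complex line bundle by identifying $\Re(c\,dz)$ with
$c\,dz$. Write $\Lambda_p=v\,(\bZ+\bZ\tau)$ with $\operatorname{Im}\tau>0$,
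put $q=\exp(2\pi i\tau)$, and set
\[
\Delta(p)=v^{-12}\,q\prod_{m\ge1}(1-q^m)^{24}.
\]
The discriminant is a modular form of weight $12$, so this does not depend on
the basis of $\Lambda_p$. It defines a nowhere zero section of
$(TB)^{\otimes12}$ over $B_0$.

Near a node take $v=e$. By~\eqref{node.eq}, $q=w\exp(g)$, so $\Delta$ has
index $1$. Along a boundary circle $C$ take $v=u$, so that $v^{-1}$ is a
normal vector field. By~\eqref{collar.eq}, $\tau$ changes by $-D_C^2$ in one
positive circuit. The infinite product has a logarithm on the disk $|q|<1$,
so $\Delta$ winds $-D_C^2$ times relative to $v^{-12}$. The Poincar\'e--Hopf
theorem now gives~\eqref{twelve.eq}.

Next, let $X_1,X_2$ be the vector fields on $M$ that are $\omega$-dual to a
positive orthonormal coframe of $B$. For a compatible almost complex
structure, $X_1\wedge X_2$ is a global section of $\bigwedge^2_\bC TM$. It is
nonzero at regular points, because Lagrangian planes are totally real. So it
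vanishes only on the tori $D_C$ and at finitely many points, and $c_1(M)$ is
dual to $\sum a_CD_C$ for some integers $a_C$. The tori are disjoint, and
adjunction gives $D_C^2=c_1\cdot D_C=a_CD_C^2$. Hence
$c_1^2=\sum a_C^2D_C^2=\sum D_C^2$.

Finally, $c_1^2=2\chi(M)+3\sigma(M)$ and $\chi(M)=n$, so
\[
3\bigl(\chi(M)+\sigma(M)\bigr)=c_1^2+n=12\chi(B).
\]
Since $\chi(M)+\sigma(M)=2(1-b_1+b^+)$, this is~\eqref{bplus.eq}.
\end{proof}

\begin{thm}\label{base.thm}
The base has $\chi(B)\ge0$, and if it is closed then $n=12\chi(B)$. If
$\chi(B)=0$, then some nonzero class $\xi\in H^1(F;\bZ)$ is fixed by the
monodromy and annihilates all vanishing and collapsing classes.
\end{thm}

\begin{proof}
We use real coefficients. This suffices because the conditions on $\xi$ are
linear and defined over $\bZ$. Note that $b^+(M)\ge1$, as $[\omega]^2>0$.

Suppose $\bdy B\ne\emptyset$, and let $V$ be the image of
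$H^1(M)\to H^1(F)$. Every fiber is connected and arises from a nearby regular
fiber by collapsing circles. So the Leray sequence identifies the kernel of
this map with $H^1(B)$, which has dimension $1-\chi(B)$. Thus~\eqref{bplus.eq}
becomes
\[
1\le b^+(M)=\chi(B)+\dim V .
\]
Classes in $V$ are fixed by the monodromy. They annihilate the vanishing and
collapsing classes, which bound in $M$. There is at least one collapsing
class, so $\dim V\le1$. Hence $\chi(B)\ge0$, and $V\ne0$ if $\chi(B)=0$.

Suppose $B$ is closed. Then~\eqref{twelve.eq} gives $12\chi(B)=n\ge0$. If
$\chi(B)=0$, then $M$ is a torus bundle and there is an exact sequence
\[
0\to H^1(B)\to H^1(M)\to H^1(F)^{\pi_1(B)}\to H^2(B)\to H^2(M).
\]
Assume that the middle term is zero. Then $b^+(M)=b_1(B)-1$
by~\eqref{bplus.eq}. So $B$ is a torus and $b^+(M)=1$, which makes
$[\omega]^\perp$ negative definite. But an area form of $B$ pulls back to a
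nonzero class of square zero, and this class lies in $[\omega]^\perp$ because
the fibers are Lagrangian. This is a contradiction.
\end{proof}

\subsection{Disk base}\label{disk.sec}

\begin{thm}\label{disk.thm}
If $B$ is a disk, then $n\ge3$ and $M$ is diffeomorphic to
$\bC P^2\,\#\,(n-3)\CPbar$, or possibly to $S^2\times S^2$ if $n=4$.
\end{thm}

Orient $B$ and choose cuts $\gamma_1,\dots,\gamma_n$, numbered
counterclockwise. Off the cuts, identify $\Lambda$ with $\bZ^2$, preserving
$\times$. Let $e_i$ be the vanishing class of the $i$th node. Let $u_i$ be the
collapsing class on the boundary arc that follows $\gamma_i$, with $u_0=u_n$.
By~\eqref{twist.eq},
\[
u_i=u_{i-1}+h_ie_i,\qquad h_i=u_{i-1}\times e_i,
\]
and we choose the sign of $e_i$ so that $h_i\ge0$. We call $h_i$ the
{\it height} of $\gamma_i$. It can be computed by transporting the collapsing
class along $\gamma_i$, so it does not depend on the other cuts.

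Let $P$ be the closed polygon with vertices $u_1,\dots,u_n$. Since
$u_{i-1}\times u_i=h_i^2$, it moves counterclockwise about the origin, and we
claim that it winds exactly once. To see this, interpolate between the frames
on the two sides of $\gamma_i$ by the shears
$v\mapsto v+s(v\times e_i)e_i$, $0\le s\le1$. This gives a framing of $T^*B_0$
in which the inward conormal of $\bdy B$ traces $P$. The framing has index
zero at each node, since the nowhere zero form $e_i$ has constant coordinates
there. The conormal of a disk turns once, and the claim follows.

\begin{lemma}\label{height.lem}
If the cuts minimize $\sum h_i$, then every $h_i$ is $0$ or $1$.
\end{lemma}

\begin{proof}
We can replace $\gamma_i$ by an arc that runs through the complement of the
cuts to the $j$th boundary arc. The new cut has height $|u_j\times e_i|$, so
minimality gives
\begin{equation}\label{min.eq}
|u_j\times e_i|\ge h_i\qquad\text{for all } i,j.
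\end{equation}
Suppose the largest height is $H=h_1\ge2$. Choose coordinates with
$e_1=(1,0)$. The first side of $P$ then runs from $(a,-H)$ to $(a+H,-H)$, and
after a shear $-H\le a<0$. By~\eqref{min.eq}, the second coordinate of every
vertex has absolute value at least $H$. The vertices are primitive, so none
lies on a coordinate axis.

The polygon crosses each axis exactly twice. Its first side crosses the
vertical axis but not the horizontal one. So some other side, of height $h$
say, crosses the horizontal axis but not the vertical one. Up to reflection
its endpoints are $(p,-q)$ and $(p',q')$, with $p,p'\ge1$ and $q,q'\ge H$.
Then
\[
h^2=pq'+p'q\ge h(p+p'),
\]
so $|p-p'|<h$. The side is $h$ times a primitive vector, so $p=p'$ and
$h=q+q'\ge2H$. This contradicts $h\le H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disk.thm}]
Choose cuts as in Lemma~\ref{height.lem}. If $h_i=1$, then
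$u_{i-1}\times u_i=1$ and $e_i=u_i-u_{i-1}$. If $h_i=0$, then $u_{i-1}=u_i$
and $e_i=\pm u_i$. These are the collapsing and vanishing classes of the
fibration built from $u_1,\dots,u_n$ in Example~\ref{disk.ex}. Now apply
Lemma~\ref{unique.lem}.
\end{proof}

\subsection{Sphere and projective plane bases}\label{rp2.sec}

To name the total spaces we need three classical facts about the elliptic
surfaces $E(m)$. Recall that $E(2)$ is the K3 surface. A {\it log transform}
of multiplicity two removes a fibered neighborhood $T^2\times D^2$ of a
regular fiber and glues in a copy of $T^2\times D^2$ whose meridian projects
to $\bdy D^2$ with degree two.

\begin{thm}[\cite{Moishezon}; {\cite[Sections 8.1 and 8.3]{GS}}]
\label{elliptic.thm}
\leavevmode
\begin{enumerate}
\item[(a)] A genus one Lefschetz fibration over $S^2$ with $12m>0$ singular
fibers, each irreducible with one node, is isomorphic to $E(m)$.
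\item[(b)] Let $Y$ be the complement in $E(1)$ of an open fibered neighborhood
of a regular fiber. Every orientation preserving diffeomorphism of $\bdy Y$
extends over $Y$.
\item[(c)] Two log transforms of multiplicity two on $E(1)$ give the Enriques
surface, whatever the gluing maps.
\end{enumerate}
\end{thm}

For $B=S^2$, Theorem~\ref{base.thm} and part (a) show that $M$ is the K3
surface. For $B=\bR P^2$ we first look for a good M\"obius band.

\begin{lemma}\label{band.lem}
If $B=\bR P^2$, then there is a M\"obius band $N\subset B_0$ whose monodromy
$A$ has eigenvalues $1$ and $-1$.
\end{lemma}

\begin{proof}
Let $J$ be the modular invariant of the lattice $\Lambda_p$, normalized so
that its branch values are $0$ and $1$. A change of local orientation
conjugates $J$, so $\Re J$ and $|J|^2$ are smooth functions on $B_0$. Choose a
regular value $c\in(0,1)$ of $\Re J$. Near a node,
$\zeta=1/J=1728\,q+O(q^2)$ is a local coordinate, since $q=w\exp(g)$. Hence
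\[
\frac{\Re J-c}{1+|J|^2}=\frac{\Re\zeta-c|\zeta|^2}{1+|\zeta|^2}
\]
is a smooth function on $B$ that vanishes at the nodes and has $0$ as a
regular value. Its zero set consists of disjoint two-sided circles. In
$\bR P^2$ these bound disks, any two of which are nested or disjoint. So the
complement of the zero set contains a M\"obius band $N$.

On $N$ the values of $J$ stay in one of the half-planes $\Re J<c$ and
$\Re J>c$. That half-plane contains just one branch value, so each component
of its preimage in the upper half-plane contains just one elliptic point. As
we go twice around $N$, the period $\tau$ stays in one such component. Thus
$A^2$ preserves the component and fixes its elliptic point. So $A$ has finite
order, and $\det A=-1$ gives the eigenvalues.
\end{proof}

\begin{prop}\label{enriques.prop}
If $B=\bR P^2$, then $M$ is diffeomorphic to the Enriques surface.
\end{prop}

\begin{proof}
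Take $N$ as in Lemma~\ref{band.lem}. In suitable coordinates on $T^2$ we have
$A(\alpha,\beta)=(\alpha+\delta\beta,-\beta)$ with $\delta\in\bZ$. So
$W=\pi^{-1}(N)$ is the quotient of $[-1,1]\times\bR/\bZ\times T^2$ by the free
involution
\[
(t,s,\alpha,\beta)\mapsto(-t,\ s+\tfrac12,\ \alpha+\delta\beta,\ -\beta).
\]
Translation in $(s,\alpha)$ defines a torus action on $W$. Its orbit space is
the $(t,\beta)$-annulus modulo $\pm1$, which is a disk. The action is free
except on the two orbits with $t=0$ and $\beta\in\{0,\frac12\}$, where the
stabilizer has order two. Therefore $W$ is obtained from $T^2\times D^2$ by
two log transforms of multiplicity two.

The rest of $M$ is a Lefschetz fibration over a disk. It has $12$ singular
fibers by Theorem~\ref{base.thm}, and its boundary monodromy is $A^2=I$.
Capping it off and applying Theorem~\ref{elliptic.thm}(a) identifies it with
$Y$. So $M$ arises by two log transforms from $Y\cup(T^2\times D^2)$, for some
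gluing along the boundary. By (b) this union is $E(1)$, with the tori
$T^2\times\{\mathrm{pt}\}$ as regular fibers. Part (c) finishes the proof.
\end{proof}

\subsection{Diffeomorphism classification}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Trade the $k$ vertices for nodes. By Theorem~\ref{base.thm}, $B$ is one of the
seven surfaces in the table, and a closed base has the stated number of nodes.
The disk is covered by Theorem~\ref{disk.thm}, applied with $n+k$ nodes. The
sphere and the projective plane were treated in Section~\ref{rp2.sec}. In the
remaining cases $\chi(B)=0$. Let $\xi$ be the class from
Theorem~\ref{base.thm}, chosen primitive.

Suppose $B$ is a cylinder or a M\"obius band. All vanishing and collapsing
classes are generators $\pm u$ of $\ker\xi$. A traded vertex would give a
vanishing class independent of the adjacent collapsing classes, so $k=0$.
Choose cuts that all end on one boundary circle. Their complement is homotopy
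equivalent to a circle. If $\xi(v)=1$, the monodromy around that circle is
$v\mapsto v+\delta u$, $u\mapsto\pm u$ for some $\delta\in\bZ$, with the plus
sign exactly for the cylinder. These are the data of Example~\ref{strip.ex}
with $n$ blow-ups. By Lemma~\ref{unique.lem}, $M$ is an $S^2$ bundle over
$T^2$ blown up $n$ times. For $n\ge1$ the two bundles have diffeomorphic
blow-ups, so $M$ appears in (ii) or (iii).

Suppose $B$ is a torus or a Klein bottle, so that $M$ is a torus bundle.
Complete $\xi$ to a basis $\xi,\eta$ of $H^1(F;\bZ)$. The monodromy along any
loop has the form $\mat1*0{\pm1}$, with the minus sign exactly when the loop
reverses orientation. For the torus, the upper right entry is a homomorphism
$\bZ^2\to\bZ$. It vanishes on one member of some basis, which gives (vi). For
the Klein bottle, $a$ and $b$ act by $\mat1\delta0{-1}$ and $\mat1\lambda01$.
Replacing $\eta$ by $\eta\pm\xi$ changes $\delta$ by $\pm2$, which gives
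(vii).

Every entry of the table occurs, by
Examples~\ref{disk.ex}--\ref{bundle.ex}.
\end{proof}

\subsection{The Klein bottle entry}

The following is not needed for Theorem~\ref{main.thm}. It shows that the case
$\delta=1$ cannot be dropped from the statement.

\begin{prop}\label{klein.prop}
Let $M=T^*B/\Lambda$ be the bundle over the Klein bottle in
Example~\ref{bundle.ex} with $\delta=1$ and $\lambda=2$. Then $M$ is not
homotopy equivalent to any manifold in (i)--(vi), nor to one in (vii) with
$\delta=0$.
\end{prop}

\begin{proof}
The fundamental group $G$ of a bundle in (vii) is generated by a basis $u,v$
of $\pi_1(F)$ and by lifts $a,b$. Up to the sign of $\lambda$, the relations
are
\begin{gather*}
[u,v]=[u,b]=1,\qquad aua^{-1}=u^{-1},\qquad ava^{-1}=vu^\delta,\\
bvb^{-1}=vu^\lambda,\qquad aba^{-1}b=u^mv^p,
\end{gather*}
where $m$ and $p$ record the Euler class. For $M$ we have $m=p=0$.

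The subgroup $\Gamma=\langle a^2,b,u,v\rangle$ has index two. In it $u$ is
central, and
\[
[a^2,v]=1,\qquad [b,v]=u^\lambda,\qquad [a^2,b]=u^{(\delta-\lambda)p-2m}.
\]
So $\Gamma$ is nilpotent and $\Gamma/\langle u\rangle\cong\bZ^3$. Every
element outside $\Gamma$ inverts $u^2$, which has infinite order and lies in
every subgroup of index two. Hence $G$ is not nilpotent, unlike the
fundamental groups in (i)--(vi), and $\Gamma$ is its only nilpotent subgroup
of index two.

For $M$, the torsion subgroup of $H_1(\Gamma)$ has order two and is generated
by $u$. It maps to zero in $H_1(G)$, because $\delta=1$. Now let $\delta=0$.
If the torsion of $H_1(\Gamma)$ has order two, then it is generated by $u$,
and $\gcd(\lambda,2m)=2$. So $\lambda$ is even, and the relations in $H_1(G)$
reduce to $2u=0$ and $2b=mu+pv$. Thus $u$ does not map to zero, and
$G\not\cong\pi_1(M)$.
\end{proof}

\begin{rmk}
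Letting the matrices with $\delta=0$ act on $H_1(F;\bZ)$ instead does not
recover $M$. For $\lambda=0$ this gives the same bundles. For $\lambda\ne0$ it
gives manifolds with $b_1=1$, whereas $b_1(M)=2$.
\end{rmk}

\end{document}
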